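\documentstyle[12pt]{article}
\begin{document}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\hf}{\hat{f}}
\newcommand{\hl}{\hat{\ell}}
\newcommand{\dist}{\mbox{dist}}
\newenvironment{proof}{{\bf Proof:}\newline}{\begin{flushright}$\Box$\end{flushright}}

\title{H\"{o}lder Conjugacies Between Unimodal Maps of Real Critical Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Two topologically conjugate non-renormalizable S-unimodal maps with bounded
central cascades and the same real critical order $\ell>2$ are shown to be
bi-H\"{o}lder conjugate. The conjugacy is quasisymmetric up to a factor
exponential in the level of the principal nest. When the orders differ, the
estimates survive in one direction. The proof uses only real methods.
\end{abstract}

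\section{Introduction}
\subsection{Metric classification of unimodal maps}
\paragraph{The critical order.}
We study unimodal maps which behave near the critical point like
\[ x\rightarrow v-|x|^{\ell}\; , \]
where the order $\ell>1$ is a real number. The topological dynamics of such a
map is described by its kneading sequence and does not involve $\ell$. The
geometry does. For instance, the closest returns of a Fibonacci map approach the
critical point superexponentially fast if $\ell=2$, and only exponentially fast
if $\ell$ is large, see \cite{lm}, \cite{kn} and \cite{bkns}. It is natural to
ask how much of the geometry is determined by the kneading sequence and the
order together.

\paragraph{Quasisymmetric rigidity.}
The expected answer goes back to Sullivan: the conjugacy between two maps with
the same aperiodic kneading sequence and the same order should be
quasisymmetric. Jakobson and \'{S}wi\c{a}tek \cite{js} proved this for $\ell=2$
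and a class of kneading sequences, and used the resulting H\"{o}lder continuity
to compare the expansion of the two maps. The general statement was obtained for
quadratic polynomials in \cite{lyu} and \cite{gs}, for real polynomials with
real critical points of even order in \cite{kss}, and for $C^{3}$ maps with
critical points of integer order in \cite{cvs}.

All these proofs pull back quasiconformal maps by $z^{\ell}$, which costs nothing
because $z^{\ell}$ is a holomorphic branched covering. For $|x|^{\ell}$ with
$\ell$ not an even integer there is no such covering.

\paragraph{Earlier work on real orders.}
The geometry of a single map of real order has been studied extensively. Real
bounds were proved in \cite{mar} and \cite{vsv}, and decay of geometry for
$\ell\leq 2$ in \cite{shen}. Dependence on the parameter in the family
$v-|x|^{\ell}$ is the subject of \cite{lsvs} and \cite{br}.

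Less is known about comparing two maps. Pa{\l}uba \cite{pal} treated Feigenbaum
maps, whose geometry is bounded. Rivera-Letelier \cite{rl} showed that
conjugacies are bi-H\"{o}lder if both maps satisfy the topological
Collet-Eckmann condition. We know of no comparison theorem for non-integer orders
which dispenses with both bounded geometry and hyperbolicity.

\paragraph{What is proved here.}
We give such a theorem for non-renormalizable maps whose central cascades have
bounded length. Return times are not restricted. The class contains the
Fibonacci sequence and, by \cite{lyu3}, the kneading sequence of almost every
non-renormalizable quadratic map. For equal orders greater than $2$ the conjugacy
is bi-H\"{o}lder and satisfies a weakened form of quasisymmetry.

The method also compares maps of different orders. Raising the order can make
lengths much larger, but it can make them smaller only by a fixed power. This
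appears to be new even for polynomials.

\paragraph{What is not proved.}
We fall short of quasisymmetric rigidity for real orders. Our main inequality
contains an error term which we have not been able to remove. Renormalizable
maps, unbounded cascades, and equal orders below $2$ are not covered.

\paragraph{Consequences.}
In our class, for equal orders greater than $2$, the logarithms of corresponding
multipliers are comparable. Moreover, each kneading sequence has a threshold
order which separates exponential from faster shrinking of the principal nest.
Both statements are proved in Section~\ref{sec:cons}.

\subsection{The principal nest}
\paragraph{Assumptions.}
\begin{defi}
For a real $\ell>1$, the class ${\cal C}^{\ell}$ consists of the maps
$f:[-1,1]\rightarrow[-1,1]$ with the following properties:
\begin{enumerate}
\item $f(x)=\varphi(|x|^{\ell})$, where $\varphi$ is a decreasing $C^{2}$
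diffeomorphism of $[0,1]$ onto its image, and $f(\pm 1)=-1$.
\item Away from $0$, $f$ is $C^{3}$ and has non-positive Schwarzian derivative.
\item All periodic orbits are hyperbolic repelling.
\item The critical point is recurrent and $f$ is not renormalizable.
\end{enumerate}
\end{defi}

The {\em core} $X=[f^{2}(0),f(0)]$ is an invariant compact subinterval of
$(-1,1)$.

\paragraph{Pieces and levels.}
Let $q>0$ be the fixed point of $f$ and put $V_{0}=(-q,q)\subset X$. Inductively,
$V_{k+1}$ is the component containing $0$ of the domain of the first return map
to $V_{k}$. These symmetric intervals form the {\em principal nest}. The orbit of
$\partial V_{k}$ never enters $V_{k}$.

A {\em piece} is a component of $f^{-s}(V_{0})$ with $s\geq 0$. Each $V_{k}$ is a
piece, and two pieces are either nested or disjoint.

The components of the domain of the first return map to $V_{k}$ are the
{\em return domains} of $V_{k}$. The domain $V_{k+1}$ is called {\em central}. If
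the orbit of $x$ first meets $V_{k}$ at time $s\geq 0$, the component of
$f^{-s}(V_{k})$ containing $x$ is the {\em landing domain} $L_{k}(x)$. In
particular, $L_{k}(x)=V_{k}$ for $x\in V_{k}$.

\begin{defi}
The {\bf level} $\kappa(I)$ of an interval $I$ is the largest $k$ such that $I$
lies in a landing domain of $V_{k}$. It is $0$ if there is no such $k$.
\end{defi}

\begin{defi}
Let $\tau_{k}$ be the first return time of $0$ to $V_{k}$. We say that $f$ has
{\bf bounded cascades} if there is an $N$ such that $\tau_{k+N}>\tau_{k}$ for all
$k$.
\end{defi}

This property depends only on the kneading sequence.

\subsection{Statement of results}
\paragraph{Two maps.}
Throughout the paper, $f\in{\cal C}^{\ell}$ and $\hf\in{\cal C}^{\hl}$ have the
same kneading sequence, with bounded cascades. There are no wandering intervals
\cite{dmvs}, so $\hf\circ h=h\circ f$ for an increasing homeomorphism $h$, which
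is necessarily odd. A hat over a point or an interval denotes its image by $h$.
Our standing assumption on the orders is
\begin{equation}\label{eq:orders}
1<\ell\leq\hl\; ,\qquad \hl\geq 2\; ,\qquad (\ell,\hl)\neq(2,2)\; .
\end{equation}
For $C^{3}$ maps, the excluded pair $(2,2)$ is covered by \cite{cvs}.

\paragraph{The main results.}
\mbox{}

\noindent{\bf Theorem 1}

\begin{em}
There is a constant $K'$ such that for all intervals $I\subset T\subset X$,
\[ \log\frac{|\hat{T}|}{|\hat{I}|}\leq
K'\left(\log\frac{|T|}{|I|}+\kappa(I)+1\right)\; . \]
\end{em}

Without the term $\kappa(I)$, this would say that $h$ is quasisymmetric. As it
stands, it bounds the ratio of the images of two adjacent intervals $I',I$ of
equal length by $C^{\kappa(I)+1}$. The level is always $O(1+|\log|I||)$. It is
$o(|\log |I||)$ when $|V_{k+1}|/|V_{k}|$ tends to $0$.

\medskip
\noindent{\bf Theorem 2}

\begin{em}
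The map $h^{-1}$ is H\"{o}lder continuous on the core. If $\ell=\hl>2$, then $h$
is bi-H\"{o}lder there.
\end{em}

\medskip
The Fibonacci maps show that $h$ itself need not be H\"{o}lder when $\ell<\hl$.

\paragraph{Plan of the proof.}
We follow a point and an interval around it forward in time, measuring the
interval by its Poincar\'{e} density at the point. When the interval covers the
critical point, we replace it by two intervals. One is cut at the critical value
and has weight $1-1/\hl$. The other extends past the critical value and has
weight $1/\hl$.

For $f$, this replacement satisfies an inequality with no loss, and with a
definite gain when the point is well inside the interval. For $\hf$, the opposite
inequality holds with a bounded loss. The weights are the same for both maps, so
it remains to pay for the losses of $\hf$ out of the gains of $f$. This is done
with a combinatorial potential.

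The inequality for $f$ is a real counterpart of the use of Gr\"{o}tzsch's
inequality in tableau arguments \cite{bh}. The closest predecessor is Shen's
proof of decay of geometry \cite{shen}, where real cross-ratio estimates replace
moduli of annuli.

\section{Geometry of pieces}
\subsection{Standard tools}
The facts of this section apply to both maps. An interval $W$ is
{\em $\eta$-well inside} $U\supset W$ if both components of $U\setminus W$ have
length at least $\eta|W|$.

\paragraph{The radius.}
For $x\in T=(a,b)$, the {\em radius} $r_{T}(x)$ is defined by
\[ \frac{1}{r_{T}(x)}=\frac{1}{x-a}+\frac{1}{b-x}\; . \]
It increases with $T$ and lies between $\dist(x,\partial T)/2$ and
$\dist(x,\partial T)$.

\begin{fact}\label{fa:koebe}
{\rm (\cite{dmvs}, Chapter IV)}
Let $F=f^{s}$ be a diffeomorphism on $U$.
\begin{enumerate}
\item If $x\in T\subset U$, then $r_{F(T)}(F(x))\leq|DF(x)|\,r_{T}(x)$.
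\item If $W\subset U$ and $F(W)$ is $\eta$-well inside $F(U)$, then $W$ is
$\eta'$-well inside $U$ and the distortion of $F$ on $W$ is bounded. Both $\eta'$
and the bound depend only on $\eta$.
\end{enumerate}
\end{fact}

\paragraph{Dynamical facts.}
\begin{fact}\label{fa:real}
{\rm (\cite{mar}, \cite{vsv})}
There is an $\eta>0$ such that $V_{k+1}$ is $\eta$-well inside $V_{k}$ for every
large $k$ with $\tau_{k}>\tau_{k-1}$.
\end{fact}

\begin{fact}\label{fa:mane}
{\rm (Ma\~{n}\'{e}; \cite{dmvs}, Chapter III)}
For each $k$, the set $\Lambda_{k}$ of points whose orbits avoid $V_{k}$ is
uniformly expanding. Consequently, there is a $\rho>0$ with this property: if a
closed interval $U$ meets $\Lambda_{k}$ and $|f^{j}(U)|\leq\rho$ for $j<s$, then
$f^{s}$ is a diffeomorphism on $U$ with distortion bounded independently of $U$
and $s$.
\end{fact}

\begin{fact}\label{fa:exact}
{\rm (\cite{dmvs}, Chapters II and III)}
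The intervals $V_{k}$ shrink to $0$. For every $\eta>0$ there is an $s$ such that
$f^{s}(I)=X$ for all intervals $I\subset X$ of length at least $\eta$.
\end{fact}

\subsection{Uniform space}
\begin{lem}\label{lem:diffeo}
Suppose that $f^{s}(x)\in V_{k}$ and $f^{j}(x)\notin V_{k+1}$ for $0\leq j<s$.
Then $f^{s}$ maps a piece containing $x$ diffeomorphically onto $V_{k}$.
\end{lem}
\begin{proof}
For $j<s$, take the component of $f^{-(s-j)}(V_{k})$ which contains $f^{j}(x)$.
If it contained $0$, it would lie in $V_{k+1}$, contrary to the hypothesis.
\end{proof}

In particular, the landing map from $L_{k}(x)$ onto $V_{k}$ extends to a
diffeomorphism onto $V_{k-1}$.

\begin{lem}\label{lem:space}
There are $\delta\in(0,1)$ and $k_{1}$ such that the following holds for both
maps. Let $k\geq k_{1}$ and $s\geq 0$, and let $f^{s}$ map $U$ diffeomorphically
onto $V_{k}$. If $W\subset U$ is the preimage of a return domain of $V_{k}$, then
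$W$ is $\delta$-well inside $U$ and $f^{s}$ has uniformly bounded distortion on
$W$.
\end{lem}
\begin{proof}
Suppose that $V_{k}$ is $\eta$-well inside $V_{k-1}$, and let $J$ be a return
domain of $V_{k}$. The landing domain $L$ of $V_{k}$ which contains $f(J)$ lies
in an interval $L^{+}$ mapped diffeomorphically onto $V_{k-1}$. By
Fact~\ref{fa:koebe}, $L$ is well inside $L^{+}$.

Since $f=\varphi(|x|^{\ell})$, the interval $J$ is well inside the component of
$f^{-1}(L^{+})$ containing it. That component lies in the return domain $V_{k}$
of $V_{k-1}$. Hence every return domain of $V_{k}$, including $V_{k+1}$, is
$\eta'$-well inside $V_{k}$, with $\eta'$ depending only on $\eta$ and $f$.

Cascades are bounded, so every large level is reached from a level given by
Fact~\ref{fa:real} in at most $N$ such steps. This settles the case $s=0$. The
general case follows from Fact~\ref{fa:koebe}.
\end{proof}

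It follows that $L_{k+1}(x)$ is $\delta$-well inside $L_{k}(x)$ for $k\geq k_{1}$.
Thus landing domains shrink exponentially, and
\begin{equation}\label{eq:level}
\kappa(I)\leq C(1+|\log|I||)\; .
\end{equation}

\section{Elementary moves}
\subsection{Notation}
\paragraph{Constants.}
Put
\[ p=1/\hl\; ,\qquad p'=p/3\; ,\qquad M=1+1/\delta\; . \]
The choice of $M$ has the following meaning.
\begin{quote}
$(*)$ If an interval containing $x>0$ is $\delta$-well inside an interval not
containing $0$, then it lies in $(0,Mx)$.
\end{quote}

Two large parameters will be fixed in Section~\ref{sec:4}: first an integer
$k_{0}>k_{1}$, then a number $K\geq 1$. We denote by $\epsilon$ the oscillation of
$\log|D\varphi|$ on $\{|x|^{\ell}:x\in V_{k_{0}-1}\}$. It tends to $0$ as $k_{0}$
grows.

Until Section~\ref{sec:5}, the letter $C$ stands for constants which may depend
on $f,\hf$ and $k_{0}$, but not on $K$. The letter $c$ stands for one positive
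constant which depends on neither $k_{0}$ nor $K$. It is the least of the gains
found in Lemmas~\ref{lem:fold} and~\ref{lem:base}.

\paragraph{Comparing the two maps.}
For $x\in T$ we write
\begin{eqnarray*}
\langle x,T\rangle &=& K\log r_{T}(x)-\log r_{\hat{T}}(\hat{x})\; ,\\
\omega_{s}(x) &=& K\log|Df^{s}(x)|-\log|D\hf^{s}(\hat{x})|\; .
\end{eqnarray*}
A move will bound $\langle x,T\rangle+\omega_{s}(x)$ from below by an average of
brackets at $f^{s}(x)$. Each such bound combines a lower estimate for $f$ with an
upper estimate for $\hf$.

\subsection{Monotone transport}
\begin{lem}\label{lem:transport}
Let $W\subset U$, $s$ and $k$ be as in Lemma~\ref{lem:space}. Suppose that
$x\in T\cap W$ and $W\not\subset T$. Then there is an interval $T'$ with
$f^{s}(T\cap W)\subset T'\subset V_{k}$ and
\[ \langle x,T\rangle+\omega_{s}(x)\geq\langle f^{s}(x),T'\rangle-C\; . \]
\end{lem}
\begin{proof}
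Enlarge $\hf^{s}(\hat{W})$ by $\delta/2$ times its length on each side, and let
$\hat{W}_{1}\subset\hat{U}$ be the preimage of the result. The distortion of
$\hf^{s}$ on $\hat{W}_{1}$ is bounded, so $\hat{W}_{1}$ extends at least
$|\hat{W}|/C$ beyond both ends of $\hat{W}$. Put $T'=f^{s}(T\cap W_{1})$.

One endpoint of $\hat{T}$ lies in $\hat{W}$, whence
$\dist(\hat{x},\partial\hat{T})\leq|\hat{W}|$. Intersecting $\hat{T}$ with
$\hat{W}_{1}$ therefore changes its radius at $\hat{x}$ by a bounded factor, and
\[ |D\hf^{s}(\hat{x})|\,r_{\hat{T}}(\hat{x})\leq
C\,r_{\hat{T}'}(\hf^{s}(\hat{x}))\; . \]
For $f$, Fact~\ref{fa:koebe} gives
$|Df^{s}(x)|\,r_{T}(x)\geq r_{T'}(f^{s}(x))$.
\end{proof}

\subsection{The fold}
\paragraph{An inequality for the power map.}
The next lemma is the only place where the restriction $\hl\geq 2$ is essential.
For $0<t<1$ define
\[ \gamma(t)=\log\frac{\ell(1-t^{2})\,t^{p\ell-1}}{2(1-t^{\ell})}\; . \]

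\begin{lem}\label{lem:power}
Let $T=(-a,b)$, $w=\min(a,b)$ and $0<x<w$. Then
\[ \ell x^{\ell-1}r_{T}(x)\geq e^{\gamma(x/w)}
\left(x^{\ell}\left(1-\frac{x^{\ell}}{b^{\ell}}\right)\right)^{1-p}
(w^{\ell}-x^{\ell})^{p}\; . \]
The function $\gamma$ is positive, and it is bounded away from $0$ on
$(0,1/(1+\delta)]$.
\end{lem}
\begin{proof}
If $a=b$, then $r_{T}(x)=(w^{2}-x^{2})/(2w)$ and the two sides are equal.
Increasing $a$ increases the left side and leaves the right side unchanged.

Now fix $a=w$ and increase $b$. The logarithmic derivative of the left side with
respect to $b$ is
\[ \frac{x+a}{(b-x)(b+a)}\geq\frac{2x}{(b-x)(b+x)}\geq\frac{x}{b(b-x)}\; . \]
That of the right side is at most
\[ \frac{\ell x^{\ell}}{b(b^{\ell}-x^{\ell})}\leq\frac{x}{b(b-x)}\; , \]
because $b^{\ell}-x^{\ell}\geq\ell x^{\ell-1}(b-x)$. This proves the inequality.

If $\ell>2$, then $t^{p\ell-1}\geq 1$ and
\[ \frac{1-t^{\ell}}{\ell}=\int_{t}^{1}u^{\ell-1}du<\int_{t}^{1}u\,du
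=\frac{1-t^{2}}{2}\; . \]
Hence $\gamma>0$, and its lower limit at $0$ is at least $\log(\ell/2)$.

If $\ell\leq 2$, write $t=e^{-u}$. Then
\[ \gamma=\log\frac{\ell\sinh u}{2\sinh(\ell u/2)}
+\left(\frac{1}{2}-p\right)\ell u\; . \]
Both terms are non-negative. By (\ref{eq:orders}), at least one of them is
positive and tends to infinity with $u$.
\end{proof}

\paragraph{Cutting and extending.}
Let $x\in T=(-a,b)\subset V_{k_{0}-1}$ with $x>0$, where $a$ may have either
sign. Negative $x$ are treated by symmetry. Define
\[ T^{c}=f(T\cap(0,1))\; ,\qquad S_{y}=(f(y),1)\quad\mbox{for }y>0\; . \]
The interval $T^{c}$ is cut at or before the critical value, while $S_{y}$
extends past it.

When $a>0$ put $w=\min(a,b)$. We call the pair $(x,T)$ {\em deep} if $a>0$ and
$\hat{w}>M\hat{x}$. Note that this is decided by the geometry of $\hf$.

\begin{lem}\label{lem:fold}
Put $Z=\langle x,T\rangle+\omega_{1}(x)$.
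\begin{enumerate}
\item If the pair is not deep, then
\[ Z\geq\langle f(x),T^{c}\rangle-C\; . \]
If also $a\geq x$ and $b\geq(1+\delta)x$, then $Kc$ can be added on the right.
\item If the pair is not deep, $a\geq x$ and $b<(1+\delta)x$, then
\[ Z\geq(1-p')\langle f(x),T^{c}\rangle+p'\langle f(x),S_{b}\rangle
-C-K\epsilon\; . \]
\item If the pair is deep, then
\[ Z\geq(1-p)\langle f(x),T^{c}\rangle+p\langle f(x),S_{w}\rangle
-C-K\epsilon\; . \]
If also $w\geq(1+\delta)x$, then $Kc$ can be added on the right.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T^{+}=T\cap(0,1)$.

{\em Part 1.} Since the pair is not deep,
$r_{\hat{T}}(\hat{x})\leq C\,r_{\hat{T}^{+}}(\hat{x})$. Moreover,
$\dist(\hat{x},\partial\hat{T}^{+})\leq\hat{x}$, and $\hf$ has bounded distortion
on $[\hat{x}/2,3\hat{x}/2]$. Therefore
\begin{equation}\label{eq:hatcut}
|D\hf(\hat{x})|\,r_{\hat{T}}(\hat{x})\leq C\,r_{\hat{T}^{c}}(\hf(\hat{x}))\; .
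\end{equation}
For $f$, Fact~\ref{fa:koebe} gives
\begin{equation}\label{eq:cut}
\log(|Df(x)|\,r_{T}(x))\geq\log r_{T^{c}}(f(x))+G\; ,
\end{equation}
where $G=\log(r_{T}(x)/r_{T^{+}}(x))\geq 0$. If $a\geq x$, then
\[ G=\log\frac{(x+a)b}{(b+a)x}\geq\log\frac{2b}{b+x}\; . \]
The last expression is bounded away from $0$ when $b\geq(1+\delta)x$.

{\em Part 2.} Here $b\leq 2x$, so $\log(2b/(b+x))\geq\frac{1}{3}\log(b/x)$. On the
other hand,
\[ \frac{r_{S_{b}}(f(x))}{r_{T^{c}}(f(x))}\leq
\frac{f(x)-f(b)}{r_{T^{c}}(f(x))}=\frac{f(0)-f(b)}{f(0)-f(x)}
\leq e^{\epsilon}\left(\frac{b}{x}\right)^{\ell}\; . \]
Since $p'\ell\leq 1/3$, the gain $G$ is at least $p'$ times the logarithm of the
left side, minus $\epsilon$. Insert this in (\ref{eq:cut}). For $\hf$, use
(\ref{eq:hatcut}) and the inclusion $T^{c}\subset S_{b}$.

{\em Part 3.} Put $D=|D\varphi(x^{\ell})|$. Then $|Df(x)|=D\ell x^{\ell-1}$, and
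\[ r_{T^{c}}(f(x))\leq e^{\epsilon}Dx^{\ell}
\left(1-\frac{x^{\ell}}{b^{\ell}}\right),\qquad
r_{S_{w}}(f(x))\leq e^{\epsilon}D(w^{\ell}-x^{\ell})\; . \]
Lemma~\ref{lem:power} gives the estimate for $f$, with the gain
$\gamma(x/w)-\epsilon$.

For $\hf$ we have $\hat{w}>2\hat{x}$, and so
\[ |D\hf(\hat{x})|\,r_{\hat{T}}(\hat{x})\leq C\hat{x}^{\hl-1}\hat{w}\; ,\qquad
r_{\hat{T}^{c}}(\hf(\hat{x}))\geq\frac{\hat{x}^{\hl}}{C}\; ,\qquad
r_{\hat{S}_{w}}(\hf(\hat{x}))\geq\frac{\hat{w}^{\hl}}{C}\; . \]
The last estimate uses $\hf(0)<1$. The exponents match because $p\hl=1$.
\end{proof}

\subsection{The bottom of the nest}
\begin{lem}\label{lem:base}
There is a $K_{0}$, depending on $k_{0}$, with the following property. If
$K\geq K_{0}$, $x\in W\subset T$ and $\partial W\subset\Lambda_{k_{0}+1}$, then
\[ \langle x,T\rangle\geq\langle x,W\rangle-C\; . \]
If $W$ is $\delta$-well inside $T$, then $(K-K_{0})c$ can be added on the right.
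\end{lem}
\begin{proof}
Take $\rho$ so small that Fact~\ref{fa:mane} applies to intervals of length at
most $\rho$ and also to their images by $h$. Let $z\in\Lambda_{k_{0}+1}$. For
$y\neq z$, let $s(y)$ be the first time at which the orbits of $y$ and $z$ are
more than $\rho$ apart. Up to bounded factors,
\[ |y-z|\asymp|Df^{s(y)}(z)|^{-1}\; ,\qquad
|\hat{y}-\hat{z}|\asymp|D\hf^{s(y)}(\hat{z})|^{-1}\; . \]
Along every segment of the orbit of $z$, the logarithm of either derivative is
comparable to the length of the segment, up to an additive constant. Therefore,
for $x,y\neq z$,
\begin{equation}\label{eq:pointwise}
\log\frac{|\hat{y}-\hat{z}|}{|\hat{x}-\hat{z}|}\leq
K_{0}\log^{+}\frac{|y-z|}{|x-z|}+C\; .
\end{equation}

Let $\hat{z}$ be the endpoint of $\hat{W}$ closest to $\hat{x}$, and let $y$ be
the endpoint of $T$ closest to $x$. Then
\[ \frac{r_{\hat{T}}(\hat{x})}{r_{\hat{W}}(\hat{x})}\leq
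2+2\,\frac{|\hat{y}-\hat{z}|}{|\hat{x}-\hat{z}|}\; ,\qquad
\frac{|y-z|}{|x-z|}\leq 3\,\frac{r_{T}(x)}{r_{W}(x)}\; . \]
With (\ref{eq:pointwise}), which is not needed if $y=z$, this yields
\[ \langle x,T\rangle-\langle x,W\rangle\geq
(K-K_{0})\log\frac{r_{T}(x)}{r_{W}(x)}-C\; . \]
The ratio of the radii is at least $1$. It is at least $1+\delta$ if $W$ is
$\delta$-well inside $T$.
\end{proof}

\section{Comparison along an orbit}\label{sec:4}
\subsection{States and their ranks}
\paragraph{Complete pieces.}
A piece $P$ is {\em complete} if some iterate $f^{n}$ maps it onto $V_{k_{0}}$
and maps a larger piece $P^{+}\supset P$ diffeomorphically onto $V_{k_{0}-1}$.

Fix a complete piece. Let $x_{0}\in P$ be the point with $f^{n}(x_{0})=0$, and
write $x_{t}=f^{t}(x_{0})$ and $P_{t}=f^{t}(P)$. For $t<n$, the piece $P_{t}$ is
$\delta$-well inside $f^{t}(P^{+})$, which does not contain $0$. The same holds
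for $\hf$.

A {\em state} is a pair $(t,T)$, where $0\leq t\leq n$ and $T\subset(-1,1)$ is an
open interval containing $P_{t}$. Its {\em value} is
\[ \Phi(t,T)=\langle x_{t},T\rangle+\omega_{n-t}(x_{t})\; . \]
Our aim is to bound $\Phi$ from below.

\paragraph{Chains.}
Fix $t$ and $k\geq k_{0}$. List the visits $t_{0}<\cdots<t_{m}$ of the orbit
$x_{t},\ldots,x_{n}$ to $V_{k}$, ending with its first visit to $V_{k+1}$. That
visit exists because $x_{n}=0$.

By Lemma~\ref{lem:diffeo}, $f^{t_{i}-t}$ maps a piece $D_{i}\ni x_{t}$
diffeomorphically onto $V_{k}$. Add $D_{m+1}=L_{k+1}(x_{t})$ to the list. We call
\[ L_{k}(x_{t})=D_{0}\supset D_{1}\supset\cdots\supset D_{m+1}=L_{k+1}(x_{t}) \]
the {\em $k$-chain at time $t$}. The map $f^{t_{i}-t}$ sends $D_{i+1}$ onto a
return domain of $V_{k}$, which is central only for $i=m$. Thus $D_{i+1}$ is
$\delta$-well inside $D_{i}$.

If $t_{i}=n$, then $D_{i}\subset P_{t}$. Since pieces are nested, every state
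$(t,T)$ satisfies, for $0\leq i\leq m$,
\begin{equation}\label{eq:protect}
D_{i}\not\subset T\quad\Longrightarrow\quad t_{i}<n\;\mbox{ and }\;
P_{t}\subset D_{i}\; .
\end{equation}

\begin{defi}
The {\bf rank} of a state $(t,T)$ is $2k_{0}$ if $T\supset L_{k_{0}}(x_{t})$.
Otherwise, there is a unique $k\geq k_{0}$ such that $T$ contains
$L_{k+1}(x_{t})$ but not $L_{k}(x_{t})$. The rank is then $2k+1$ if $T$ contains
the piece $D_{1}$ of the $k$-chain, and $2k+2$ if it does not.
\end{defi}

Such a $k$ exists because $L_{k}(x_{t})\subset P_{t}$ for large $k$. We will use
the definition in the following form. If $T\supset L_{k}(x_{t})$, the rank is at
most $2k$. If $T$ contains the piece $D_{1}$ of the $k$-chain, the rank is at most
$2k+1$.

\subsection{The potential}
\paragraph{Records.}
For $s<n$, let $d(s)$ be the largest $k$ with $x_{s}\in V_{k}$, or $-1$ if there
is none. We call $d(s)$ the {\em depth} at time $s$. A time $s\in[t,n)$ is a
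{\em record from $t$} if $d(s)>d(s')$ whenever $t\leq s'<s$. Let $R(t,k)$ be the
number of records from $t$ whose depth is at least $k+2$. Clearly,
\begin{equation}\label{eq:records}
R(s+1,k)\geq R(t,k)\qquad\mbox{if }d\leq k+1\mbox{ on }[t,s]\; .
\end{equation}

\paragraph{Prices.}
For positive constants $A$ and $B$, set
\[ \pi(2k)=Ak\; ,\qquad \pi(2k+1)=Ak+A(1-p'/2)\; , \]
and define the {\em potential}
\[ \Psi(t,j)=B\,R\left(t,\left\lfloor\frac{j-1}{2}\right\rfloor\right)-\pi(j)\; . \]
It is non-increasing in $j$. For a state of rank $j$, we will compare $\Phi(t,T)$
with $\Psi(t,j)$.

The two terms serve different purposes. A drop in rank pays for the bounded loss
of a move. A large rise in rank happens only at a close approach to $0$. The orbit
then follows the critical orbit through many new records, and these pay for the
rise.

\paragraph{The choice of parameters.}
Choose an integer $m_{0}$ with $(1+\delta)^{m_{0}}>M$, and put
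$\Gamma=m_{0}+1+2N/p$. Fix $k_{0}$ so large that $\epsilon\leq cp'/(8\Gamma)$. Let
\[ A=\frac{Kc}{2\Gamma}\; ,\qquad B=\frac{AN}{p}\; . \]
Then $K\epsilon\leq Ap'/4$ and $Kc=2\Gamma A$.

Let $C_{0}$ be the sum of the constants $C$ in Lemmas~\ref{lem:transport},
\ref{lem:fold} and~\ref{lem:base}. Fix $K\geq K_{0}$ so large that
\begin{equation}\label{eq:choice}
C_{0}+K\epsilon\leq Ap'/2\; ,\qquad (K-K_{0})c-C_{0}\geq\Gamma A\; .
\end{equation}
It follows that $Kc-C_{0}-K\epsilon\geq\Gamma A$. Note also that
\begin{equation}\label{eq:gamma}
\Gamma A\geq\max(m_{0}A+B,\;A+2B)\; .
\end{equation}

\subsection{The main estimate}
\begin{prop}\label{prop:main}
There is a constant $E$, independent of the complete piece $P$, such that every
state $(t,T)$ of rank $j$ satisfies
\[ \Phi(t,T)\geq\Psi(t,j)-E\; . \]
\end{prop}
\begin{proof}
We use backward induction on $t$. For each $t$, the states of rank $2k_{0}$ are
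treated last.

Each inductive step bounds $\Phi(t,T)$ from below by a convex combination of
values already estimated, plus a correction. It suffices to show that the same
combination of potentials, plus the correction, is at least $\Psi(t,j)$. We call
a move {\em ordinary} if its correction is at least $-Ap'/2$, and {\em gainful}
if it is at least $\Gamma A$.

\medskip
{\em Rank $2k_{0}$.} Use the $k_{0}$-chain. The boundaries of $D_{0}$ and $D_{1}$
lie in $\Lambda_{k_{0}+1}$.

Suppose first that $t_{0}=n$. This includes the case $t=n$. Then $D_{0}=P_{t}$ and
$\Psi(t,2k_{0})\leq 0$. By Lemma~\ref{lem:base} and bounded distortion,
\[ \Phi(t,T)\geq\Phi(t,P_{t})-C\geq\Phi(n,V_{k_{0}})-C(K+1)\; . \]
The right side does not depend on $P$, and this determines $E$.

If $t_{0}<n$, then $D_{1}\supset P_{t}$, and $(t,D_{1})$ is a state of rank
$2k_{0}+1$. Since $D_{1}$ is $\delta$-well inside $T$, Lemma~\ref{lem:base} and
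(\ref{eq:choice}) show that passing to this state is gainful. The price rises by
less than $A$, and at most one record stops being counted. So the potential falls
by at most $A+B\leq\Gamma A$.

\medskip
{\em The move for higher ranks.} Let the rank be $2k+1$ or $2k+2$. In the
$k$-chain, let $i$ be the largest index with $D_{i}\not\subset T$. Thus
$i\leq m$, and $i=0$ exactly when the rank is $2k+1$. Apply
Lemma~\ref{lem:transport} with $W=D_{i}$ as follows.
\begin{itemize}
\item If $i\geq 1$, take $U=D_{i-1}$ and go to the time $s=t_{i-1}$.
\item If $i=0$, take for $U$ the extension of $D_{0}$ which maps onto $V_{k-1}$,
and go to the time $s=t_{0}$.
\end{itemize}
By (\ref{eq:protect}), $s<n$. We obtain an interval $T'\subset V_{k_{0}-1}$ which
contains $P_{s}$ and $f^{s-t}(D_{i+1})$. The depth is at most $k$ on $[t,s)$.

Next apply Lemma~\ref{lem:fold} to $x=x_{s}$ and $T'=(-a,b)$, assuming by symmetry
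that $x>0$. We write $T^{c}$ for the cut interval obtained from $T'$. The two
steps together form an ordinary move. They form a gainful move whenever the term
$Kc$ is present.

We record which pieces survive the fold. Let $D$ be a piece with
$x\in D\subset T'$ and $0\notin D$. Then $f(D)\subset T^{c}\subset S_{b}$.
Suppose in addition that the pair is deep and that $\hat{D}$ is $\delta$-well
inside an interval not containing $0$. Then $(*)$, applied to $\hat{D}$, gives
$D\subset(0,w)$, whence $f(D)\subset S_{w}$. Both statements apply to $D=P_{s}$,
so the move produces states at time $s+1$.

\medskip
{\em Rank $2k+2$.} The piece $D=f^{s-t}(D_{i+1})$ is well inside the non-central
return domain $f^{s-t}(D_{i})$. Its image $f(D)$ is the piece $D_{1}$ of the
$k$-chain at time $s+1$. Hence, with part 1 or part 3 of Lemma~\ref{lem:fold},
all new states have rank at most $2k+1$. The price falls by at least $Ap'/2$. By
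(\ref{eq:records}), no record is lost.

\medskip
{\em Rank $2k+1$ and $d(s)=k$.} Now $T'$ contains the non-central return domain
$J=f^{s-t}(D_{1})$. Since $f(J)=L_{k}(x_{s+1})$, the interval $T^{c}$ has rank at
most $2k$.

The piece $f^{s-t}(D_{2})$ is well inside $J$. Arguing as in the previous case, we
find that $S_{w}$ has rank at most $2k+1$ if the pair is deep. With part 1 or
part 3 of Lemma~\ref{lem:fold}, the average price falls by at least
\[ (1-p)A(1-p'/2)\geq Ap'/2\; . \]
Again no record is lost.

\medskip
{\em Rank $2k+1$ and $d=d(s)\geq k+1$.} Here $x\in V_{k+1}\subset T'$, so $w>x$.
If $d\geq k+2$, then $w\geq(1+\delta)x$.

The interval $T'$ contains the non-central return domain of $V_{d}$ around $x$.
Therefore $T^{c}$ has rank at most $2d$. Both $S_{w}$ and $S_{b}$ contain
$L_{k}(x_{s+1})=L_{k}(f(0))$, since the preimage of this landing domain is
$V_{k+1}$. Their ranks are at most $2k$.

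Put $R=R(t,k)$. All records counted by $R$, except possibly $s$, come after $s$
and have depth at least $d+1$. Thus
\begin{equation}\label{eq:cutpot}
\Psi(s+1,2d)\geq B(R-1)-Ad\; ,\qquad \Psi(t,2k+1)\leq BR-Ak\; .
\end{equation}
There are three possibilities.

(a) {\em The pair is not deep and $b\geq(1+\delta)x$.} We have
\[ M\hat{x}\geq\hat{w}\geq(1+\delta)^{d-k-1}\hat{x}\; , \]
so $d-k\leq m_{0}$. Part 1 of Lemma~\ref{lem:fold} gives a gainful move. By
(\ref{eq:cutpot}), the potential falls by at most $m_{0}A+B$, which is covered by
(\ref{eq:gamma}).

(b) {\em Case {\rm (a)} does not hold and $d=k+1$.} Part 2 or part 3 of
Lemma~\ref{lem:fold} gives an ordinary move. The extended interval has a weight
$\theta\geq p'$. The average change of the price is at most
\[ (1-\theta)Ap'/2-\theta A(1-p'/2)=A(p'/2-\theta)\leq-Ap'/2\; . \]
By (\ref{eq:records}), no record is lost.

(c) {\em Case {\rm (a)} does not hold and $d\geq k+2$.} Since
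$b\geq w\geq(1+\delta)x$, the pair must be deep. Part 3 of Lemma~\ref{lem:fold}
gives a gainful move.

For $k+1\leq l\leq d-1$, the point $x$ lies in $V_{l+1}$. Its first return time
to $V_{l}$ is therefore $\tau_{l}$, and $s+\tau_{l}\leq n$. Cascades are bounded,
so these $\tau_{l}$ take at least $(d-k-1)/N$ distinct values.

Discard the largest value. Each remaining time $s+\tau_{l}$ is a record from
$s+1$, with depth between $k+1$ and $d-2$. None of them was counted by $R$. Hence
\[ R(s+1,k-1)\geq R-1+\frac{d-k-1}{N}-1\; . \]
Using $pB/N=A$ and (\ref{eq:cutpot}), we obtain
\begin{eqnarray*}
\lefteqn{(1-p)\Psi(s+1,2d)+p\Psi(s+1,2k)}\\
&\geq& B(R-1)-pB+A(d-k-1)-Ak-(1-p)A(d-k)\\
&\geq& \Psi(t,2k+1)-A-2B\; .
\end{eqnarray*}
This loss is covered by (\ref{eq:gamma}), and the induction is complete.
\end{proof}

\section{Arbitrary intervals}\label{sec:5}
From now on $K$ is fixed, and constants may depend on it.

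\paragraph{A reformulation.}
By bounded distortion, $|Df^{n}(x_{0})|$ is comparable to $1/|P|$, and likewise
for $\hf$. Proposition~\ref{prop:main} at $t=0$ therefore gives the following. If
$T$ contains $P$ and $L_{k}(x_{0})$, where $k\geq k_{0}$, then
\begin{equation}\label{eq:complete}
\log\frac{r_{\hat{T}}(\hat{x}_{0})}{|\hat{P}|}\leq
K\log\frac{r_{T}(x_{0})}{|P|}+Ak+C\; .
\end{equation}

\subsection{Finding a complete piece}
\begin{lem}\label{lem:find}
Every interval $I\subset X$ contains a complete piece $P$ with
\[ |P|\geq C^{-\kappa(I)-1}|I|\; . \]
\end{lem}
\begin{proof}
Call a map on an interval $Y$ {\em simple} if it is either $f$ itself, or an
iterate of $f$ which is a diffeomorphism on $Y$ with distortion below a suitable
fixed bound. Every simple map $F$ satisfies $|DF|\leq C|F(Y)|/|Y|$ on $Y$.

{\em Lowering the level.} Suppose that $\kappa(I)=k\geq k_{0}$. Apply the landing
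map to $V_{k}$. Then apply the first return map to $V_{k}$ for as long as the
image lies in a single non-central return domain. By Lemma~\ref{lem:space}, this
stops after finitely many returns. Let $I_{1}$ be the final image.

The map from $I$ onto $I_{1}$ is a composition of at most three simple maps.
Indeed, the part preceding the last return is simple by Lemma~\ref{lem:space},
and the last return is $f$ followed by a landing map.

The interval $I_{1}$ lies in no non-central return domain. It does not lie in
$V_{k+1}$ either, since $\kappa(I)=k$. Consequently $f(I_{1})$ lies in no landing
domain of $V_{k}$, and $\kappa(f(I_{1}))<k$.

{\em Reaching the core.} Repeat this until the level is below $k_{0}$. The image
then meets $\Lambda_{k_{0}}$. By Fact~\ref{fa:mane}, one more simple map makes its
length definite. By Fact~\ref{fa:exact}, a bounded number of further iterates
makes it cover $X$.

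We have found an iterate $F$ with $F(I)=X$ which is a composition of at most
$C(\kappa(I)+1)$ simple maps. On $I$ it has at most $C(\kappa(I)+1)$ critical
values, and
\[ |DF|\leq C^{\kappa(I)+1}/|I|\; . \]

{\em Avoiding the critical values.} Fix a non-central return domain $J$ of
$V_{k_{0}-1}$. Both $J$ and $-J$ return diffeomorphically onto $V_{k_{0}-1}$. The
compositions of $i$ of these two branches have $2^{i}$ disjoint domains, and
their derivatives are at most $C^{i}$.

Take the least $i$ for which $2^{i}$ exceeds the number of critical values of
$F$. One of the domains contains none of these values, so it is the diffeomorphic
image by $F$ of an interval $P^{+}\subset I$. Let $P\subset P^{+}$ be the preimage
of $V_{k_{0}}$. This piece is complete, and the two derivative bounds give the
estimate on $|P|$.
\end{proof}

\subsection{Proofs of the theorems}
\paragraph{Proof of Theorem 1.}
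Let $I\subset T\subset X$ and write $\kappa=\kappa(I)$. Take $P\subset I$ from
Lemma~\ref{lem:find}, with its point $x_{0}$.

Let $\hat{T}_{1}$ be the smallest open interval centered at $\hat{x}_{0}$ which
contains the interior of $\hat{T}$, intersected with $(-1,1)$. One endpoint of
$T_{1}$ is an endpoint of $T$, and the core is at a positive distance from
$\pm 1$. Hence
\begin{equation}\label{eq:ball}
r_{T_{1}}(x_{0})\leq|T|\; ,\qquad r_{\hat{T}_{1}}(\hat{x}_{0})\geq|\hat{T}|/C\; .
\end{equation}

Let $k\geq k_{0}$ be the least index with $L_{k}(x_{0})\subset T_{1}$. We claim
that $k\leq C(\kappa+1)$. Put $l=\max(\kappa+1,k_{0})$ and suppose that $k>l+1$.

The piece $L_{k-1}(x_{0})$ is not contained in $P$, so it contains $P$. Each
landing domain around $x_{0}$ is $\delta$-well inside the preceding one. Therefore
$L_{l}(x_{0})$ contains the neighborhood of $P$ of radius
$\delta(1+2\delta)^{k-l-2}|P|$. But $L_{l}(x_{0})$ does not contain $I$, since
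$l>\kappa$. This radius is thus at most $|I|$, and the claim follows from
Lemma~\ref{lem:find}.

Now apply (\ref{eq:complete}) to $T_{1}$. Together with (\ref{eq:ball}) and
Lemma~\ref{lem:find}, it gives
\[ \log\frac{|\hat{T}|}{|\hat{I}|}\leq\log\frac{|\hat{T}|}{|\hat{P}|}
\leq K\log\frac{|T|}{|P|}+C(\kappa+1)
\leq K\log\frac{|T|}{|I|}+C(\kappa+1)\; . \]
This proves Theorem 1.

\paragraph{Proof of Theorem 2.}
Take $T=X$ in Theorem 1 and use (\ref{eq:level}). There is an exponent $\beta$
such that
\begin{equation}\label{eq:holder}
|\hat{I}|\geq|I|^{\beta}/C
\end{equation}
for every interval $I\subset X$. So $h^{-1}$ is H\"{o}lder. If $\ell=\hl>2$, the
roles of the two maps can be exchanged.

\subsection{Multipliers and the threshold order}\label{sec:cons}
\paragraph{Corollary 1}
\begin{em}
There is a $\beta$ such that for every periodic point $z\in X$, of any period
$s$,
\[ \log|D\hf^{s}(\hat{z})|\leq\beta\log|Df^{s}(z)|\; . \]
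If $\ell=\hl>2$, the two logarithms are uniformly comparable.
\end{em}

\subparagraph{Proof.}
Take a short interval in $X$ with an endpoint at $z$. Pull it back $j$ times by
the branch of $f^{-2s}$ which fixes $z$. The length of the result is comparable
to $|Df^{s}(z)|^{-2j}$, and the same holds for $\hf$. Apply (\ref{eq:holder}) and
let $j$ tend to infinity.

\paragraph{Corollary 2}
\begin{em}
To every non-renormalizable recurrent kneading sequence with bounded cascades
corresponds a number $\ell_{c}\in[2,\infty]$ with the following property. Let
$f\in{\cal C}^{\ell}$ have this kneading sequence, with $\ell>2$. Then the
sequence $k^{-1}\log(1/|V_{k}|)$ is bounded if $\ell>\ell_{c}$ and unbounded if
$\ell<\ell_{c}$.
\end{em}

\subparagraph{Proof.}
Consider the maps of order greater than $2$ with this kneading sequence for which
$k^{-1}\log(1/|V_{k}|)$ is bounded. Let $\ell_{c}$ be the infimum of their orders,
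or $\infty$ if there are none. By (\ref{eq:holder}) with $I=V_{k}$, boundedness
passes from any one of them to every conjugate map of equal or higher order.

\end{document}
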